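\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\cost}{cost}

\begin{document}

\title{The size of the spectral radius order\\ and equiangular lines with an algebraic angle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In high dimensions, the maximum number of equiangular lines with common angle $\arccos(1/(2\lambda+1))$ is governed by the spectral radius order $\kappa(\lambda)$, the least number of vertices of a graph with spectral radius $\lambda$. We determine $\kappa(\lambda)$ within a factor of $6$ for every large algebraic number $\lambda$ that exceeds a fixed power of its degree. If $\lambda$ is a totally real algebraic integer dominating its conjugates, then $\Tr(\lambda^2)/\lambda\le\kappa(\lambda)\le 6\Tr(\lambda^2)/\lambda$, so the maximum number of lines in $\R^d$ is $d+\Theta(\lambda d/\Tr(\lambda^2))$ for large $d$. For fixed degree we find $\kappa(\lambda)$ asymptotically, for almost every limiting position of the conjugates. The proofs rest on a rounding procedure that turns a real matrix into a graph while keeping prescribed algebraic eigenvalues exactly.
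\end{abstract}

\section{Introduction}

Lines through the origin of $\R^d$ are equiangular if all pairs meet at the same angle. The largest such system has order $d^2$ by results of Gerzon (see \cite{LS}) and de Caen \cite{dC}. Lemmens and Seidel \cite{LS} asked for the maximum size $N_\alpha(d)$ when the angle $\arccos\alpha$ is prescribed, and answered the question for $\alpha=1/3$. Their conjecture for $\alpha=1/5$ was settled by Cao, Koolen, Lin and Yu \cite{CKLY} together with Yoshino \cite{Yo}. Ge and Liu \cite{GL} gave a second proof through eigenvalue multiplicities.

For a general angle put $\lambda=(1-\alpha)/(2\alpha)$. Jiang and Polyanskii \cite{JP} defined the \emph{spectral radius order} $\kappa(\lambda)$ as the least number of vertices of a graph with spectral radius $\lambda$, with $\kappa(\lambda)=\infty$ if there is none. After work in \cite{Bu,BDKS,JP}, Jiang, Tidor, Yao, Zhang and Zhao reduced the problem in high dimensions to this parameter.

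\begin{theorem}[\cite{JTYZZ}]\label{thm:J}
Let $\kappa=\kappa(\lambda)$. If $\kappa<\infty$, then $N_\alpha(d)=\lfloor \kappa(d-1)/(\kappa-1)\rfloor$ for all sufficiently large $d$. Otherwise $N_\alpha(d)=d+o(d)$.
\end{theorem}

To know the number of lines one must still evaluate $\kappa(\lambda)$. It equals $\lambda+1$ when $\lambda$ is an integer. In general, $\kappa(\lambda)$ can be finite only if $\lambda$ is an algebraic integer whose conjugates are all real and lie in $[-\lambda,\lambda]$. We call such a number \emph{admissible}.

Ding, Ge and Liu \cite{DGL} proved that admissible numbers have finite order if they are quadratic or at most $2$, and they computed $\kappa$ for two infinite families of quadratic numbers. Dong \cite{Do} studied realizability under a degree constraint. I know of no earlier upper bound of the right order for general admissible numbers of a given degree. In the other direction, Balla and Buci\'c \cite{BB} showed that $N_\alpha(d)\le d-1+\lfloor (d-1)/\lambda\rfloor$ once $d\ge 2^{\alpha^{-O(1)}}$. This corresponds to the bound $\kappa(\lambda)\ge\lambda+1$, which ignores the conjugates.

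Write $\lambda=\lambda^{(1)},\dots,\lambda^{(t)}$ for the conjugates of $\lambda$, and $\Tr(\lambda^2)=\sum_i(\lambda^{(i)})^2$. Our main result is the following.

\begin{theorem}\label{thm:main}
There is an absolute constant $\lambda_0$ such that every admissible number $\lambda$ of degree $t$ with $\lambda\ge\max\{\lambda_0,t^{1000}\}$ satisfies
\[
\frac{\Tr(\lambda^2)}{\lambda}\le\kappa(\lambda)\le\frac{6\Tr(\lambda^2)}{\lambda}.
\]
Consequently, for $\alpha=1/(2\lambda+1)$,
\[
\frac{\lambda}{6\Tr(\lambda^2)}\le\lim_{d\to\infty}\frac{N_\alpha(d)-d}{d}\le\frac{\lambda}{\Tr(\lambda^2)-\lambda}.
\]
\end{theorem}

No spectral gap is assumed: conjugates may lie extremely close to $\pm\lambda$ and to each other. A hypothesis of polynomial type is necessary, since the theorem is false with any exponent below $1/2$ in place of $1000$ (Section~\ref{sec:end}).

For fixed degree we can identify the constant. Define the \emph{cost} of a nonnegative $L\times L$ matrix $M$ as $\cost(M)=L\max_{i,j}M_{ij}$. A \emph{realization} of $\theta=(\theta_2,\dots,\theta_t)\in(-1,1)^{t-1}$ is a real symmetric nonnegative matrix with largest eigenvalue $1$ that has $\theta_2,\dots,\theta_t$ among its eigenvalues, counted with multiplicity. Let $\Phi(\theta)$ be the infimum of the costs of the realizations of $\theta$. This definition involves no arithmetic.

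\begin{theorem}\label{thm:asy}
Fix $t\ge2$. The function $\Phi$ is continuous at $0$ and at almost every point of $(-1,1)^{t-1}$. Let $\theta$ be a point of continuity. If $\lambda\to\infty$ through admissible numbers of degree $t$ with $\lambda^{(i)}/\lambda\to\theta_i$ for $2\le i\le t$, then
\[
\kappa(\lambda)=(\Phi(\theta)+o(1))\,\lambda .
\]
\end{theorem}

For example, $\Phi(0)=1$, so $\kappa(\lambda)\sim\lambda$ for totally real Pisot numbers of fixed degree.

Answering a question of Hoffman \cite{Ho}, Estes \cite{Es} proved that every totally real algebraic integer is an eigenvalue of some graph; see also \cite{BEG,Sa}. Our method shows how large that graph has to be.

\begin{theorem}\label{thm:eig}
Every nonzero totally real algebraic integer $\mu$ of degree $t$ is an eigenvalue of a graph with $O\bigl(\sqrt{\Tr(\mu^2)}+t^{52}\bigr)$ vertices, where the implied constant is absolute. Every graph with eigenvalue $\mu$ has at least $\sqrt{\Tr(\mu^2)}$ vertices.
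\end{theorem}

The proofs have two stages. We first solve the problem with real edge weights. We then round the weights to integers without moving the prescribed eigenvalues (Lemma~\ref{lem:key}). For this we round the eigenvectors to a very fine lattice and duplicate vertices, so that all linear relations among the eigenvector entries are spanned by short ones.

Treating eigenvector entries as lattice points goes back to Lind's work \cite{Li} on nonsymmetric matrices, made quantitative by Yazdi \cite{Ya}. Symmetry imposes additional quadratic equations, which we solve by sums of squares. Rotating a Perron vector into the positive orthant, as in Lemma~\ref{lem:pos}, was used by Pankau \cite{Pa} to obtain positive powers of symmetric matrices.

\section{Preliminaries}

\subsection{Notation}
Graphs are finite and simple. We write $\|\cdot\|$ for the Euclidean and operator norms, and $\one$ for the all-ones vector. For a matrix $W$ with $r$ columns, put $\sigma_{\min}(W)=\min\{\|Wc\|:c\in\R^r,\ \|c\|=1\}$. We identify a symmetric nonnegative matrix with a weighted graph. Implied constants are absolute unless we say otherwise.

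\subsection{Integer matrices and graphs}
The first lemma is the standard blow-up construction.

\begin{lemma}\label{lem:blow}
Let $A$ be a symmetric $N\times N$ matrix with entries in $\{0,1,\dots,b\}$. There is a graph on at most $N(b+2)$ vertices that has every eigenvalue of $A$ as an eigenvalue and has the same spectral radius as $A$.
\end{lemma}
\begin{proof}
Let $c\in\{b+1,b+2\}$ be even. Take $N$ classes of $c$ vertices. Put an $A_{ii}$-regular graph on class $i$, and an $A_{ij}$-regular bipartite graph between classes $i$ and $j$. This is an equitable partition with quotient $A$.
\end{proof}

\begin{lemma}\label{lem:round}
Let $W,Z$ be integer $N\times r$ matrices with $W^\top Z$ symmetric. Suppose that the rows of $W$ generate $\Z^r$, and that $\{\rho\in\R^N:\rho^\top W=0\}$ has a basis of integer vectors with entries at most $H$ in absolute value. Then for every real symmetric $N\times N$ matrix $M$ there is a symmetric integer matrix $A$ with $AW=Z$ and
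\[
\max_{i,j}|A_{ij}-M_{ij}|\le \frac{3\|Z-MW\|}{\sigma_{\min}(W)}+N^2H^2 .
\]
\end{lemma}
\begin{proof}
If $LW=I$ and $W^\top E$ is symmetric, then
\[
S(L,E)=EL+L^\top E^\top-L^\top W^\top EL
\]
is symmetric and $S(L,E)W=E$. Take $L=(W^\top W)^{-1}W^\top$, so that $WL$ is an orthogonal projection. The matrix $M'=M+S(L,Z-MW)$ satisfies $M'W=Z$ and $\|M'-M\|\le3\|Z-MW\|/\sigma_{\min}(W)$.

The matrix $W$ also has an integer left inverse $L'$, and $A'=S(L',Z)$ is a symmetric integer solution of $A'W=Z$. Hence $M'-A'=\sum_{i,j}c_{ij}\rho_i\rho_j^\top$ with $c_{ij}=c_{ji}$, where $(\rho_i)$ is the given basis. Put $A=A'+\sum_{i,j}\lfloor c_{ij}\rfloor\rho_i\rho_j^\top$.
\end{proof}

\subsection{Two matrix decompositions}

\begin{lemma}\label{lem:squares}
Let $G$ be a symmetric integer $r\times r$ matrix with eigenvalues in $[T,T^{4/3}]$, where $T\ge64r^6$. Then $G$ is a sum of at most $5r^2$ matrices $y^\top y$, where each $y$ is an integer row vector with $\|y\|\le T^{2/3}$.
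\end{lemma}
\begin{proof}
Round the entries of $(G-\frac T2I)^{1/2}$ to the nearest integers to obtain $S$. Every entry of $G-S^\top S-\frac T2I$ is at most $2rT^{2/3}$ in absolute value, so $G-S^\top S$ is diagonally dominant. It is therefore a nonnegative integer combination of at most $r^2$ matrices $y^\top y$, where $y$ is a coordinate vector or the sum or difference of two. Write each coefficient as a sum of four squares, and add the $r$ rows of $S$ to the list. Each resulting vector satisfies $\|y\|^2\le\|G\|$.
\end{proof}

For an integer $s\ge1$, let $s^*$ be the least power of $2$ greater than $s$. Thus $s^*\le 2s$.

\begin{lemma}\label{lem:had}
Let $b_0,\dots,b_s>0$, and let $p$ be a positive multiple of $s^*$ with
$1.05\,p\sum_{j\ge1}b_j^2/b_0^2+2s\le p$.
There are orthonormal systems $e_0,\dots,e_s$ and $f_0,\dots,f_s$ in $\R^p$, with $e_0=f_0=p^{-1/2}\one$, such that all entries of $\sum_{j\ge0}b_je_jf_j^\top$ lie in $[0.02\,b_0/p,\ 1.98\,b_0/p]$.
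\end{lemma}
\begin{proof}
Take $e_0,\dots,e_s$, with entries $\pm p^{-1/2}$, from a Sylvester--Hadamard matrix of order $s^*$ by repeating coordinates. For $j\ge1$ let $p_j$ be the least even integer that is at least $1.05\,p\,b_j^2/b_0^2$. Then $\sum_j p_j\le p$. Choose $f_1,\dots,f_s$ with disjoint supports, so that $f_j$ has $p_j$ nonzero entries $\pm p_j^{-1/2}$ summing to zero. Every entry of $\sum_{j\ge1}b_je_jf_j^\top$ is then at most $1.05^{-1/2}b_0/p<0.98\,b_0/p$ in absolute value.
\end{proof}

\section{Proofs}

\subsection{Rounding a weighted graph}

Let $F\in\Z[x]$ be monic of degree $r$, with distinct real roots $\mu_1,\dots,\mu_r$, and let $Q\ge r$ be an integer. Consider a real symmetric matrix $M$ with entries in $[0,e^Q]$, indexed by a set $V$ with $|V|\le Q$. Suppose we are given vectors $X_i\in[-e^Q,e^Q]^V$ with $MX_i=\mu_iX_i$, and a nonempty family of disjoint subsets of $V$, called \emph{blocks}. A vertex of a block is \emph{inner} if it has no neighbour outside that block. These data form a \emph{$Q$-template} if the following conditions hold.
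\begin{itemize}
\item[(T1)] For each block $B$, the matrix $X_B=(X_i(v))_{v\in B,\,i\le r}$ has $\sigma_{\min}(X_B)\ge e^{-Q}$.
\item[(T2)] If no block contains both $v$ and $v'$, then $M_{vv'}\in\{0,1,\dots,Q\}$.
\item[(T3)] One of the following two cases occurs.

\emph{Plain case.} All entries within a block are at least $Q^{50}$, and every block has an inner vertex.

\emph{Bipartite case.} The polynomial $F$ is even and $M$ is bipartite with sides $V_0,V_1$. If $\mu_{i'}=-\mu_i$, then $X_{i'}=(-1)^jX_i$ on $V_j$. Within a block, all entries between opposite sides are at least $Q^{50}$. Every block has an inner vertex on each side.
\end{itemize}

\begin{lemma}\label{lem:key}
There is an absolute constant $Q_0$ with the following property. For every $Q$-template with $Q\ge Q_0$, there is a graph on at most $(1+1/Q)\cost(M)$ vertices having $\mu_1,\dots,\mu_r$ as eigenvalues. If $X_1(v)\ge e^{-Q}$ for all $v$, then its spectral radius is $\mu_1$.
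\end{lemma}

\begin{proof}
Call a number, vector or matrix \emph{moderate} if its entries are at most $e^{O(Q^4)}$ in absolute value. Put
\[
n_0=Q^5,\qquad n=Q^6,\qquad h=Q^8,\qquad T=2^n .
\]
Identify $R=\Z[x]/(F)$ with the lattice of integer row vectors, using the basis $1,x,\dots,x^{r-1}$. Multiplication by $x$ is $w\mapsto w\Lambda$ for an integer matrix $\Lambda$. Its entries are $e^{O(Q^2)}$, because $|\mu_i|\le Qe^Q$. Evaluation at the roots is $w\mapsto wP$ for a Vandermonde matrix $P$. Since $(\det P)^2$ is a positive integer, $P$ and $P^{-1}$ are moderate.

Define $\xi_v\in R\otimes\R$ by $\xi_v(\mu_i)=X_i(v)$. These vectors are moderate, and
\begin{equation}\label{eq:label}
x\,\xi_v=\sum_{v'}M_{vv'}\xi_{v'}\qquad(v\in V).
\end{equation}
In the plain case put $V_0=V$ and $R_0=R$. In the bipartite case let $R_0$ and $R_1$ consist of the even and the odd polynomials. In both cases $\xi_v\in R_j\otimes\R$ for $v\in V_j$.

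For a symmetric $r\times r$ matrix $\tau$, put $\partial\tau=\tau\Lambda-\Lambda^\top\tau$. We have
\[
(P^\top(\partial\tau)P)_{ik}=(\mu_k-\mu_i)(P^\top\tau P)_{ik}.
\]
Thus $\partial$ maps onto the skew-symmetric matrices. By Cramer's rule it has a rational right inverse with moderate numerators and a moderate common denominator. Let $\Delta$ be twice this denominator. The same identity shows that $\partial\tau_0=0$ for
\[
\tau_0=(\det P)^2(PP^\top)^{-1}.
\]
The entries of $PP^\top$ are power sums of the roots, so $\tau_0$ is a positive definite integer matrix. Both $\tau_0$ and $\tau_0^{-1}$ are moderate.

\medskip\noindent
\emph{Step 1. Lattice labels.} Put $u_a=1-2^{-a}$ for $1\le a\le n$, and $u_a=1$ for $n<a\le h$. Then $U=\sum_a u_a^2$ lies in $[h-n,h]$.

Consider the real space of families $(w_v)_{v\in V}$, with $w_v\in R_j\otimes\R$ for $v\in V_j$, that satisfy \eqref{eq:label} at every vertex outside the blocks. It contains $(\xi_v)$. By (T2) it is defined by integer equations in at most $Q^2$ unknowns with coefficients $e^{O(Q^2)}$. Hence it has a basis of moderate integer vectors. Round the coordinates of $(Tu_a\xi_v)_v$ in this basis to multiples of $\Delta$. For each $a$ we obtain a member $(w_{v,a})_v$ of the space such that
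\begin{equation}\label{eq:near}
w_{v,a}\in\Delta R,\qquad w_{v,a}-Tu_a\xi_v\ \text{ is moderate}.
\end{equation}
We make the same choice for all $a>n$.

Steps 2--4 treat each block $B$ separately. Let $W$ and $Z$ have the rows
\[
w_{v,a}\qquad\text{and}\qquad z_{v,a}=x\,w_{v,a}-\sum_{v'\notin B}M_{vv'}w_{v',a}\qquad(v\in B,\ 1\le a\le h).
\]
Let $\widetilde M$ be the symmetric matrix with entries $M_{vv'}u_au_{a'}/U$, indexed by the same pairs. By \eqref{eq:label} and \eqref{eq:near}, $Z-\widetilde MW$ is moderate.

\medskip\noindent
\emph{Step 2. Making $W^\top Z$ symmetric.} The matrix $\omega=W^\top Z-Z^\top W$ is divisible by $\Delta$, and $\omega/T$ is moderate. So there is a symmetric integer matrix $\tau$ with $2\partial\tau=-\omega$ and $\tau/T$ moderate.

In the bipartite case, use the decomposition $R=R_0\oplus R_1$. The matrices $\Lambda$ and $\omega$ are then block off-diagonal, while $\tau_0$ is block diagonal. Hence we may replace $\tau$ by its block diagonal part.

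Let $Y_0=\{2^lx^i:0\le l\le n_0,\ 0\le i<r\}$. For large $Q$ the matrix
\[
G=\tau+2^{n_0}T\tau_0-\sum_{y\in Y_0}y^\top y
\]
has its eigenvalues in $[T,T^{4/3}]$. Apply Lemma~\ref{lem:squares} to $G$, or to its two diagonal blocks in the bipartite case. This gives a list $Y_1$ of at most $5r^2$ vectors with $G=\sum_{y\in Y_1}y^\top y$. The combined list $Y$ of $Y_0$ and $Y_1$ has at most $2Q^6$ members. Each lies in some $R_j$ and has norm at most $T^{2/3}$.

For each $y\in Y$, say $y\in R_j$, choose an inner vertex $v\in B\cap V_j$ and two unused indices $a,a'$ strictly between $n$ and $h$. Replace the equal labels $w_{v,a},w_{v,a'}$ by $w_{v,h}+y$ and $w_{v,h}-y$, and update $W$ and $Z$. Since $v$ is inner, this affects neither the other blocks nor the equations outside the blocks. It adds $2\partial(y^\top y)$ to $\omega$. The total change is $2\partial\tau=-\omega$, so $W^\top Z$ is now symmetric.

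The matrix $(Z-\widetilde MW)/T^{2/3}$ is moderate. Condition (T1), applied to the unchanged rows with $a=h$, shows that $T/\sigma_{\min}(W)$ is moderate. Therefore
\begin{equation}\label{eq:small}
3\|Z-\widetilde MW\|\le\sigma_{\min}(W).
\end{equation}

\medskip\noindent
\emph{Step 3. Short relations.} Keep each row $w_{v,h}$, and replace every other row $w_{v,a}$ by $w_{v,h}-w_{v,a}$. This unimodular operation produces zeros, the vectors $\pm y$ for $y\in Y$, and vectors $d_{v,l}$ for $v\in B$ and $0\le l\le n$, where $d_{v,l}-2^l\xi_v$ is moderate. List them in this order:
\[
1,x,\dots,x^{r-1};\quad\text{the rest of }Y_0;\quad\text{the }d_{v,l};\quad Y_1;\quad\text{the vectors }{-y}\text{ and the zeros}.
\]
The second and third groups are ordered by increasing $l$. We claim that each vector after the first $r$ is an integer combination of earlier ones, with coefficients at most $2$ in absolute value.

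The claim is clear for $Y_0$ and for the last group. By binary expansion, every moderate element of $R$ is a combination of $Y_0$ with coefficients $0,\pm1$. This applies to $d_{v,0}$ and to $d_{v,l}-2d_{v,l-1}$. Finally let $y\in Y_1$. By (T1), $y=\sum_{v\in B}c_v\xi_v$ with real coefficients $|c_v|<T$. Expand the integer part of each $|c_v|$ in binary and replace $2^l\xi_v$ by $d_{v,l}$. Then $y$ is a combination of the $d_{v,l}$ with coefficients $0,\pm1$, plus a moderate element of $R$. This proves the claim.

It follows that the rows of $W$ generate $R$. We have also found $|B|h-r$ relations, which are independent because they are triangular. Written in terms of the rows of $W$, their coefficients are at most $2h$ in absolute value.

\medskip\noindent
\emph{Step 4. Rounding the block.} Apply Lemma~\ref{lem:round} with $N\le Q^9$ and $H=2Q^8$. By \eqref{eq:small}, we get a symmetric integer matrix $A_B$ with $A_BW=Z$ whose entries are within $5Q^{34}$ of those of $\widetilde M$.

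In the bipartite case, $z_{v,a}\in R_{1-j}$ for $v\in V_j$. Hence the terms of its equation that come from $V_j$ sum to zero. We may therefore delete all entries of $A_B$ within a side and keep $A_BW=Z$. In either case, the remaining entries are at least $Q^{50}/(4h)-5Q^{34}>0$.

\medskip\noindent
\emph{Step 5. The graph.} Define a matrix $A$ indexed by $V\times\{1,\dots,h\}$. Use $A_B$ on each block. Elsewhere let the entry at $((v,a),(v',a'))$ be $M_{vv'}$ if $a=a'$, and $0$ otherwise. Then $A$ is symmetric, nonnegative and integral, and the labels satisfy $Aw=xw$.

Since the labels generate $R$, evaluation at $\mu_i$ gives a nonzero eigenvector for $\mu_i$. If $X_1\ge e^{-Q}$, then
\[
w_{v,a}(\mu_1)\ge\tfrac12Te^{-Q}-T^{2/3}e^{O(Q^4)}>0,
\]
so $\mu_1$ is the spectral radius of $A$. Let $m\ge Q^{50}$ be the largest entry of $M$. Lemma~\ref{lem:blow} gives the required graph, on at most
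\[
|V|\,h\Bigl(\frac{m}{h-n}+6Q^{34}\Bigr)\le\Bigl(1+\frac1Q\Bigr)|V|\,m
\]
vertices.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Let $A$ be the adjacency matrix of an $N$-vertex graph with spectral radius $\lambda$. All conjugates of $\lambda$ are eigenvalues of $A$, so
\begin{equation}\label{eq:lower}
\Tr(\lambda^2)\le\operatorname{tr}A^2=\one^\top A\one\le N\lambda .
\end{equation}
This is the lower bound. For the upper bound we construct a bipartite template. We distribute the conjugates among dense blocks, and join the blocks by paths so long that they barely interact. Throughout, $\lambda$ is sufficiently large.

Let $\lambda=\sigma_1>\dots>\sigma_s>0$ be the distinct absolute values of the conjugates, so $s\le t$. Their squares are the conjugates of $\lambda^2$, and hence $F=\prod_i(x^2-\sigma_i^2)$ lies in $\Z[x]$. Put
\[
\delta=(2\lambda)^{-2t^2},\qquad\varepsilon=\delta/100,\qquad q=\lceil t\log\lambda\rceil,\qquad\ell=q^2 .
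\]
The discriminant of $F$ is a nonzero integer, so any two roots differ by at least $\delta$. In particular $\sigma_s\ge\delta/2$. We also have $3\lambda/\varepsilon\le e^{q^2}$ and $\lambda\ge q^{900}$. Choose an integer $D\in[t+2,30t]$ and a real number $\rho\in[0.98\lambda,0.99\lambda]$, both at distance at least $10$ from every $\sigma_i$.

Partition $\{1,\dots,s\}$ into groups. Each $i$ with $\sigma_i\ge\lambda/3$ forms a \emph{large} group by itself. Pack the other indices greedily into \emph{small} groups $g$ with $\sum_{i\in g}\sigma_i^2\le0.9\lambda^2$. For all small groups except possibly the last, this sum exceeds $\frac34\lambda^2$.

For each group $g$ let $J_g$ be the path with successive edge weights
\[
\underbrace{D,1,D,1,\dots,D,1}_{2\ell},\ \sqrt\lambda,\ b_0,\ \varepsilon,\ b_1,\ \varepsilon,\ \dots,\ \varepsilon,\ b_s ,
\]
where the $b_j$ depend on $g$. Its first $2\ell$ vertices form the \emph{bridge}. The remaining vertices are called $\pi,f_0,e_0,\dots,f_s,e_s$, so $f_je_j$ has weight $b_j$. Let $J$ be the tree obtained by joining a new vertex $o$ to the first vertex of every $J_g$ by an edge of weight $1$.

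Consider the initial segment of $J_g$ ending at $e_0$, with $b_0\ge\lambda/4$. Its edges of weight $1$ form a matching. Deleting them leaves the eigenvalues $\pm D$, $\pm(b_0^2+\lambda)^{1/2}$ and a simple eigenvalue $0$. By Weyl's inequality and the symmetry of the spectrum, the nonnegative eigenvalues of the segment are $0$, then $\ell$ numbers in $[D-1,D+1]$, and one number $\nu(b_0)\in[b_0,b_0+3]$. The function $\nu$ is continuous and strictly increasing.

Given parameters $\nu_i\in[\sigma_i-\delta/4,\sigma_i+\delta/4]$ for $1\le i\le s$, we choose the weights as follows.
\begin{itemize}
\item For a large group $\{i\}$, let $\nu(b_0)=\nu_i$ and $b_1=\dots=b_s=\varepsilon$.
\item For a small group $g$, let $\nu(b_0)=\rho$. Let $b_1,\dots,b_s$ list the numbers $\nu_i$ with $i\in g$, followed by copies of $\varepsilon$.
\end{itemize}

\begin{lemma}\label{lem:tree}
The parameters can be chosen so that $J$ has spectral radius $\lambda$, and every root $\mu$ of $F$ has an eigenvector $Y_\mu$ with $Y_\mu(o)=1$ and coordinates $e^{O(q^4)}$ in absolute value. The vector $Y_{-\mu}$ is obtained from $Y_\mu$ by changing signs at odd distance from $o$. For each $g$, the $2s\times2s$ matrix formed by these vectors on the last $2s$ vertices of $J_g$ has least singular value at least $e^{-O(q^5)}$.
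\end{lemma}

\begin{proof}
Deleting the edges of weight $\varepsilon$ changes $J_g$ by at most $\delta/50$ in norm. What remains has the eigenvalues $\pm\nu_i$ for $i\in g$. Its other eigenvalues have absolute values in $\{0,\rho\}\cup[D-1,D+1]$. Thus, for each $i$ and all values of the parameters:
\begin{quote}
$(*)$ One eigenvalue $\nu_i'$ of the path whose group contains $i$ is within $\delta/50$ of $\nu_i$. Every other eigenvalue of every $J_g$ is at distance at least $\delta/5$ from $\sigma_i$.
\end{quote}
Let $G_g(\sigma)$ be the first diagonal entry of $(\sigma I-J_g)^{-1}$. We claim that if $\sigma=\sigma_i$ is at distance at least $\delta/5$ from the spectrum of $J_g$, then
\begin{equation}\label{eq:green}
|G_g(\sigma)|\le\sigma/(2t).
\end{equation}
Let $K$ be the matrix of the bridge, and put $\Gamma=(\sigma I-K)^{-1}$. The eigenvalues of $K$ have absolute values in $[D-1,D+1]$, and $K$ is bipartite. Hence
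\[
|\Gamma_{11}|=\sigma\,\bigl|((\sigma^2I-K^2)^{-1})_{11}\bigr|\le\frac{\sigma}{9(D-1)}\le\frac{\sigma}{9t}.
\]
Expand $\Gamma$ as a Neumann series in the edges of weight $1$. The unperturbed resolvent has norm at most $1/10$, and crossing the bridge takes at least $\ell-1$ such edges. So $|\Gamma_{1,2\ell}|\le9^{-\ell}$. The Schur complement formula gives
\[
G_g(\sigma)=\Gamma_{11}+\Gamma_{1,2\ell}^2\,((\sigma I-J_g)^{-1})_{\pi\pi}.
\]
The last term is at most $5\cdot81^{-\ell}/\delta\le\sigma/(10t)$ in absolute value, which proves \eqref{eq:green}.

Now consider
\[
\det(\sigma_iI-J)=\Bigl(\sigma_i-\sum_gG_g(\sigma_i)\Bigr)\prod_g\det(\sigma_iI-J_g)
\]
on the two faces $\nu_i=\sigma_i\pm\delta/4$ of the parameter box. There \eqref{eq:green} applies to every $g$, so the first factor is positive. By $(*)$, the number of eigenvalues of the paths that exceed $\sigma_i$ is constant on each face, and it differs by one between the faces. So the determinant has opposite signs on the two faces. The Poincar\'e--Miranda theorem says that $s$ continuous functions on an $s$-dimensional box with this sign property have a common zero. Fix such a zero. All the $\sigma_i$ are then eigenvalues of $J$.

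Let $Y$ be an eigenvector for $\sigma_i$, and let $g$ be the group of $i$. If $Y(o)=0$, then $Y$ vanishes on the other paths by $(*)$. The eigenvalue equations at $o$ and along $J_g$ then force $Y=0$. So we may normalize $Y(o)=1$. The first coordinate of $Y$ on another path $J_{g'}$ is $G_{g'}(\sigma_i)$. By \eqref{eq:green} and the equation at $o$, its first coordinate on $J_g$ lies in $[\sigma_i/2,3\sigma_i/2]$.

Take $i=1$. The first coordinate vector lies in the range of $\lambda I-J_{\{1\}}$, whereas every eigenvector of a weighted path has nonzero first coordinate. Thus $\lambda$ is not an eigenvalue of $J_{\{1\}}$, and $G_{\{1\}}(\lambda)\ge\lambda/2$. The eigenvalues of $J_{\{1\}}$ other than $\nu_1'$ are at most $D+2$. If $\nu_1'>\lambda$, the spectral theorem would give $G_{\{1\}}(\lambda)\le1$. Hence all eigenvalues of all the paths are less than $\lambda$. By interlacing, $\lambda$ is the largest eigenvalue of $J$.

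Define $Y_{-\sigma_i}$ by the stated change of signs. Each path has at most $3q^2$ vertices, and its weights lie in $[\varepsilon,2\lambda]$. One step of the eigenvector recurrence, in either direction, multiplies the maximum absolute value of two consecutive coordinates by at most $3\lambda/\varepsilon\le e^{q^2}$. Running the recurrence outward gives $|Y_\mu|\le e^{O(q^4)}$. Running it inward from $e_s$ to $o$ gives $|Y_\mu(e_s)|\ge e^{-O(q^4)}$.

Finally, for $k<2s$ the coordinate of $Y_\mu$ at distance $k$ from $e_s$ is $Y_\mu(e_s)P_k(\mu)$. Here $P_k$ is a polynomial of degree $k$ with leading coefficient at least $(2\lambda)^{-k}$. The Vandermonde determinant of the roots of $F$ has absolute value at least $1$. So the matrix in the statement has determinant at least $e^{-O(q^5)}$ in absolute value. Together with the bound on its entries, this bounds its least singular value as claimed.
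\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $m=\lambda/q^4$. For each group let $p$ be the least multiple of $s^*$ that is at least $b_0/m$ if the group is large, and at least $2b_0/m$ if it is small. Then $q^4/4\le p\le3q^4$. Lemma~\ref{lem:had} applies to $b_0,\dots,b_s$, since $1.05\cdot0.9/0.98^2<0.99$.

Replace the vertices $e_0,\dots,e_s$ by $p$ new vertices, and $f_0,\dots,f_s$ by another $p$ new vertices. Let $\iota$ be the linear isometry that sends the old coordinate vectors to the vectors of the same name in Lemma~\ref{lem:had}, and fixes all other coordinate vectors. Put $M=\iota J\iota^\top$, with eigenvectors $\iota Y_\mu$. The block of a group consists of its vertex $\pi$ and its $2p$ new vertices.

The matrix $M$ is bipartite, and its entries outside the blocks are $0$, $1$ and $D$. Within a block, the entries between opposite sides are $\sqrt{\lambda/p}$ in the row of $\pi$, together with the entries of
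\[
\sum_{j=0}^sb_je_jf_j^\top+\varepsilon\sum_{j=0}^{s-1}e_jf_{j+1}^\top .
\]
For a large group these last entries are within $2\varepsilon$ of $b_0/p$. For a small group they are bounded by Lemma~\ref{lem:had}, up to an error $\varepsilon$. Consequently, all entries between opposite sides of a block lie in $[\lambda^{1/3},m+1]$.

Thus $M$ is nonnegative and irreducible, with spectral radius $\lambda$, and $\iota Y_\lambda$ is positive. Every nonzero entry of $M$ is at least $1$, and every vertex is within distance $3q^2$ of $o$. So all coordinates of $\iota Y_\lambda$ are at least $\lambda^{-3q^2}$. The matrix has at most $q^6$ rows, and $\lambda^{1/3}\ge q^{300}$. By Lemma~\ref{lem:tree} we have a $Q$-template with $Q=q^6$, and it satisfies the positivity hypothesis of Lemma~\ref{lem:key}.

The bridges, the vertices $\pi$ and the vertex $o$ account for at most $q^3$ rows. Lemma~\ref{lem:key} therefore gives
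\begin{equation}\label{eq:cost}
\kappa(\lambda)\le\sum_{\{i\}\text{ large}}2\sigma_i+\sum_{g\text{ small}}4\rho+o(\lambda),
\end{equation}
uniformly as $\lambda\to\infty$. A large group $\{i\}$ with $i\ge2$ contributes at most $6\sigma_i^2/\lambda$. A small group other than the last contributes at most $3.96\lambda\le6\sum_{i\in g}\sigma_i^2/\lambda$. The group $\{1\}$, the last small group and the error term together contribute at most $5.96\lambda+o(\lambda)\le6\sigma_1^2/\lambda$. Hence
\[
\kappa(\lambda)\le\frac6\lambda\sum_i\sigma_i^2\le\frac{6\Tr(\lambda^2)}{\lambda}.
\]
By Theorem~\ref{thm:J}, $(N_\alpha(d)-d)/d\to1/(\kappa(\lambda)-1)$, which gives the statement about lines.
\end{proof}

For a nonsquare integer $N\to\infty$, the bounds \eqref{eq:lower} and \eqref{eq:cost} match and give $\kappa(\sqrt N)=(2+o(1))\sqrt N$.

\subsection{Proof of Theorem \ref{thm:asy}}

A diagonal realization shows that $\Phi\le t$. To apply Lemma~\ref{lem:key} we need realizations with positive entries.

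\begin{lemma}\label{lem:pos}
There is a constant $C_t$ with the following property. For every $0<\varepsilon<1/2$ there is $\gamma=\gamma(t,\varepsilon)>0$ such that, whenever $\theta,\theta'\in(-1,1)^{t-1}$ and $\|\theta'-(1-\varepsilon)\theta\|\le\gamma$, the point $\theta'$ has a realization with positive entries and cost at most $\Phi(\theta)+C_t\varepsilon$.
\end{lemma}

\begin{proof}
Take an $L\times L$ realization $M$ of $\theta$ of cost $\phi\le\Phi(\theta)+\varepsilon$. View it as the operator with kernel $K=LM$ on the uniform probability space with $L$ points. Then $0\le K\le\phi\le t+1$, and the cost of such a kernel is its maximum. In this proof inner products are normalized, and implied constants depend only on $t$ and $\varepsilon$.

Let $z\ge0$ be a unit function with $Kz=z$, so that $z\le\phi$. Put
\[
K_1=(1-\varepsilon)K+\varepsilon\,z\otimes z,\qquad y=(I-(1-\varepsilon)K)^{-1}\one,\qquad b=\langle z,\one\rangle\in[0,1].
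\]
Then $K_1$ realizes $(1-\varepsilon)\theta$. Also $1\le y\le1+\phi/\varepsilon$ and $(I-K_1)y=\one-bz$.

For small $\eta>0$ put $v=z+\eta y$ and $c=2/\|v\|^2\in[1,2]$. Let $K_2$ be the conjugate of $K_1$ by the reflection $I-c\,v\otimes v$. Since $(I-K_1)v=\eta(\one-bz)$ and $\langle v,(I-K_1)v\rangle=O(\eta^2)$, we obtain
\begin{align*}
K_2={}&(1-\varepsilon)K+(\varepsilon-2cb\eta)\,z\otimes z+c\eta\,(v\otimes\one+\one\otimes v)\\
&-cb\eta^2(y\otimes z+z\otimes y)-O(\eta^2)\,v\otimes v .
\end{align*}
The second line is bounded pointwise by $O(\eta^2)(v\otimes\one+\one\otimes v)$, and $v\ge\eta$. So for a sufficiently small $\eta=\eta(t,\varepsilon)\le\varepsilon$,
\[
\eta^2\le K_2\le\phi+\varepsilon\phi^2+\varepsilon .
\]

It remains to move the eigenvalues. Put $\zeta=\eta^2/(4t)$. Replace the probability space by its product with $\{\pm1\}^t$. The new coordinate functions $\chi_i$ are orthonormal and are annihilated by $K_2$. For each $i$ with $(1-\varepsilon)|\theta_i|<\zeta$, add $\theta_i'\,\chi_i\otimes\chi_i$ to $K_2$. For the other indices choose orthonormal eigenfunctions $\varphi_i$ of $K_2$ with eigenvalues $(1-\varepsilon)\theta_i$, and add $(\theta_i'-(1-\varepsilon)\theta_i)\,\varphi_i\otimes\varphi_i$.

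Since $|\varphi_i|\le(\max K_2)/\zeta$, the kernel changes pointwise by at most $\eta^2/2$ if $\gamma$ is small enough. It stays positive, and it keeps the positive eigenfunction of $K_2$ with eigenvalue $1$. So it is the required realization.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:asy}]
Let $\Phi_-$ be the lower semicontinuous envelope of $\Phi$. Let $\Phi_+(\theta)$ be the infimum of the costs of the realizations of $\theta$ with positive entries. Then $\Phi_-\le\Phi\le\Phi_+$. Moving eigenvalues while keeping the eigenvectors shows that $\Phi_+$ is upper semicontinuous. So $\Phi$ is continuous wherever $\Phi_-=\Phi_+$. This holds at $0$, where both equal $1$.

Because $\gamma$ does not depend on $\theta$, Lemma~\ref{lem:pos} gives
\begin{equation}\label{eq:ray}
\Phi_+((1-\varepsilon)\theta)\le\Phi_-(\theta)+C_t\varepsilon .
\end{equation}
Thus $c\mapsto\Phi_-(c\theta)+C_t\log c$ is nondecreasing along every ray, and $\Phi_+(c\theta)=\Phi_-(c\theta)$ at each of its points of continuity. The Borel set $\{\Phi_-<\Phi_+\}$ meets every ray in a countable set, so it has measure zero.

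Now let $\Phi$ be continuous at $\theta$. If $A$ is the adjacency matrix of a graph on $\kappa(\lambda)$ vertices with spectral radius $\lambda$, then $A/\lambda$ realizes $(\lambda^{(i)}/\lambda)_{i\ge2}$ at cost $\kappa(\lambda)/\lambda$. Hence $\liminf\kappa(\lambda)/\lambda\ge\Phi(\theta)$.

Applying \eqref{eq:ray} at $\theta/(1-\varepsilon)$ and letting $\varepsilon\to0$ gives $\Phi_+(\theta)=\Phi(\theta)$. Fix a positive realization $M$ of $\theta$, with orthonormal eigenvectors $X_1>0,X_2,\dots,X_t$ for $1,\theta_2,\dots,\theta_t$. Put
\[
M_\lambda=\lambda M+\sum_{i\ge2}(\lambda^{(i)}-\lambda\theta_i)X_iX_i^\top=\lambda\,(M+o(1)).
\]
For large $\lambda$ this is a plain $Q$-template for the minimal polynomial of $\lambda$, with $Q=\lceil2\log\lambda\rceil$ and one block containing all vertices. Lemma~\ref{lem:key} gives $\limsup\kappa(\lambda)/\lambda\le\cost(M)$. Taking the infimum over $M$ completes the proof.
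\end{proof}

\subsection{Proof of Theorem \ref{thm:eig}}

\begin{proof}
An $N$-vertex graph has $\operatorname{tr}A^2\le N^2$, which gives the lower bound.

Let $b_1,\dots,b_s$ be the distinct absolute values of the conjugates of $\mu$. Put $F=\prod_j(x^2-b_j^2)$ and $S=\sum_jb_j^2$, so that $1\le S\le\Tr(\mu^2)$. Let $Q=\max\{Q_1,20t,\lceil\log S\rceil\}$ for a large absolute integer $Q_1\ge Q_0$, and let $b_0=2\sqrt S+Q^{52}$.

Apply Lemma~\ref{lem:had} with a multiple $p\in[4s,6s]$ of $s^*$. Let $M$ be the bipartite matrix with off-diagonal part $\sum_{j\ge0}b_je_jf_j^\top$, whose entries lie in $[Q^{50},e^Q]$. With one block and the orthogonal eigenvectors $(e_j,\pm f_j)$ for $j\ge1$, it is a $Q$-template for $F$ of cost at most $4b_0$. Lemma~\ref{lem:key} gives a graph with eigenvalue $\mu$ on at most $8b_0=O(\sqrt S+t^{52})$ vertices.
\end{proof}

\section{Concluding remarks}\label{sec:end}

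The exponent $1000$ in Theorem~\ref{thm:main} is far from optimal. However, it cannot be replaced by any $0<\gamma<1/2$, even if $6$ is replaced by another constant $K$. We see this by counting the polynomials in Robinson's construction \cite{Ro}.

Let $t$ be large and $b=\lceil t^\gamma\rceil$. Let $T_j$ be the monic Chebyshev polynomials of $[0,4b]$, so $|T_j|\le2b^j$ on this interval. If $|c_i|\le(b/2)^i$, then $T_t+\sum_{i=1}^tc_iT_{t-i}$ alternates in sign at the extreme points of $T_t$. It therefore has $t$ roots in $(0,4b)$, the largest being at least $3b$. Choose $c_1,c_2,\dots$ in turn so that all nonleading coefficients are integers congruent to $2$ modulo $4$. There are at least $2^i$ choices for $c_i$, and the resulting polynomials are irreducible by Eisenstein's criterion.

This yields at least $2^{t^2/2}$ admissible numbers $\lambda\in[3b,4b]$ of degree $t$, each with $\Tr(\lambda^2)/\lambda\le4bt$. A graph with at most $4Kbt$ vertices and spectral radius at most $4b$ has at most $8Kb^2t$ edges. There are only $2^{o(t^2)}$ such graphs, so most of these numbers violate the upper bound.

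Several questions are not answered here. The method says nothing about the size of $\kappa(\lambda)$ when $\lambda$ is bounded and its degree grows. I do not know whether $\Phi$ is continuous everywhere, nor a closed formula for it when $t=2$. Finally, the results concern the value of $N_\alpha(d)$ for large $d$. They do not determine the least dimension from which that value holds, which is the question Ge and Liu \cite{GL} raise for $\alpha=1/7$.

\end{document}
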